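\documentclass[12pt]{amsart}
\usepackage{amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\Fp}{\mathbb F_p}
\newcommand{\Gm}{\mathbb G_m}
\newcommand{\Aff}{\mathbb A^1}
\newcommand{\cO}{\mathcal O}
\newcommand{\cU}{\mathcal U}
\newcommand{\cF}{\mathcal F}
\newcommand{\cG}{\mathcal G}
\newcommand{\cH}{\mathcal H}
\newcommand{\cK}{\mathcal K}
\newcommand{\cT}{\mathcal T}
\newcommand{\cW}{\mathcal W}
\newcommand{\cSF}{\mathcal{SF}}
\newcommand{\bU}{\mathbf U}
\newcommand{\bG}{\mathbf G}
\DeclareMathOperator{\SF}{SF}
\DeclareMathOperator{\orb}{orb}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Cl}{Cl}
\DeclareMathOperator{\Br}{Br}
\DeclareMathOperator{\NBr}{NBr}
\DeclareMathOperator{\NH}{NH}
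\DeclareMathOperator{\Nil}{Nil}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\dlog}{dlog}
\newcommand{\Zar}{\mathrm{Zar}}

\begin{document}
\title{The Cohomological Brauer Group of a Toric Scheme}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section*{Introduction}

A fan describes a toric variety by means of monomials alone, so it defines a toric scheme over any base. One expects the \'etale cohomology of the sheaf of units on this scheme to be expressible through the fan and the base. We give such a description here, with particular attention to degree two, the cohomological Brauer group.

Let $N=\Z^r$, let $M$ be the dual lattice, and let $\Delta$ be a finite fan in $N_{\mathbb R}$ with support $|\Delta|$. It need not be complete or simplicial. We write $X=X(\Delta)$ for the toric scheme over $\Z$, $T$ for its torus, and $\chi^m$ for the monomial attached to $m\in M$. A cone $\sigma$ determines an affine open set $U_\sigma$, an orbit $\orb(\sigma)$ and an orbit closure $V(\sigma)$; see [19]. A subscript $S$ denotes base change to a scheme $S$.

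We give $\Delta$ the topology whose open sets are the subfans. It carries the sheaf $\cSF$ of integral support functions, with global sections $\SF(\Delta)$, and the sheaf $\cU$ with stalks $\cU(\sigma)=\sigma^\perp\cap M$. Cohomology of schemes is \'etale unless marked otherwise, and regular schemes are Noetherian. If $Y$ is integral with function field $K$, then $H^2(K/Y,\Gm)$ is the kernel of $H^2(Y,\Gm)\to\Br(K)$.

DeMeyer, Ford and Miranda [9] treated the case of an algebraically closed field of characteristic zero. They identified $H^1(\Delta,\cSF)$ with the group of generically trivial classes, and showed that it is the kernel of a split surjection onto the Brauer group of a toric resolution. Their proof rests on the theorem of [8] that this Brauer group consists of symbols in monomials. In characteristic $p$ that theorem fails even for the affine plane. Our main result compares $X$ with its resolution under no hypothesis on the base.

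\begin{theorem}\label{main}
Let $\tilde\Delta$ be a nonsingular subdivision of $\Delta$, and put $\tilde X=X(\tilde\Delta)$, $A=H^1(\Delta,\cSF)$ and $P=\SF(\tilde\Delta)/\SF(\Delta)$.
\begin{itemize}
\item[(a)] If $S$ is regular and connected, and $K$ is the function field of $X_S$, then
$A\cong H^2((X_S)_{\Zar},\cO^*)\cong H^2(K/X_S,\Gm)$.
\item[(b)] For every scheme $S$, pullback to $\tilde X_S$ fits into a split exact sequence
\[
0\to H^0(S,A)\to H^2(X_S,\Gm)\to H^2(\tilde X_S,\Gm)\to H^1(S,P)\to0 .
\]
\end{itemize}
\end{theorem}

The group $P$ is free of finite rank, and $H^1(S,\Z)$ is torsion free. So on torsion subgroups the short exact sequence of [9] holds over every base. On the full groups it holds for all fans exactly when $H^1(S,\Z)=0$, which includes all fields and all normal Noetherian schemes.

The proof depends on a decomposition which is valid in all degrees. A \emph{sheaf on $\Delta_S$} is a family of \'etale sheaves $\cF(\sigma)$ on $S$, for $\sigma\in\Delta$, with transitive restriction maps from cones to their faces. There is a morphism of topoi $\pi:(X_S)_{\text{\'et}}\to\Delta_S$, for which $(R\pi_*\cF)(\sigma)$ is the derived direct image of $\cF$ along $U_{\sigma,S}\to S$. Put
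\[
(\Q/\Z)'(n)=\bigoplus_p u_{p!}\,\Q_p/\Z_p(n),\qquad u_p:S[1/p]\hookrightarrow S .
\]
Let $a:\Aff_S\to S$ be the projection. The zero section gives splittings
\[
Ra_*\Gm=\Gm\oplus\Nil\Gm,\qquad Ra_*a^*\cF=\cF\oplus\Nil\cF
\]
for complexes $\cF$ on $S$. For a primitive $m\in M$, let $\Delta_m$ be the subfan of cones on which $m\ge0$. Let $\Delta_m^0$ consist of the cones contained in $m^\perp$, regarded as a fan for the lattice $N\cap m^\perp$.

\begin{theorem}\label{all}
To every fan $\Delta$ one can attach a complex $\cT_\Delta$ on $\Delta_{\Spec\Z}$, with
\[
\cH^0\cT_\Delta=\cU,\qquad \cH^q\cT_\Delta={\textstyle\bigwedge^q}\cU\otimes(\Q/\Z)'(1-q)\quad(q\ge2)
\]
and no other cohomology, such that the following holds. Let $S$ be any scheme, and keep the same notation for pullbacks to $S$. For primitive $m$, let $\cW_m$ be the complex on $\Delta_S$ which vanishes outside $\Delta_m$ and has
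\[
\cW_m(\sigma)=\Nil\Gm\oplus\Nil\cT_{\Delta_m^0}(\sigma\cap m^\perp)\qquad(\sigma\in\Delta_m).
\]
Then there is a morphism, natural in $S$,
\[
\Phi:\ \Gm\oplus\cT_\Delta\oplus\bigoplus_{m\ \mathrm{primitive}}\cW_m\longrightarrow R\pi_*\Gm
\]
whose cone has uniquely divisible cohomology sheaves. If $S$ is regular, then $\Phi$ is an isomorphism.
\end{theorem}

Theorem \ref{all} yields a closed formula for $H^2(X_S,\Gm)$ over every regular base (Corollary \ref{formula}). It also yields one for all the groups $H^i(X_k,\Gm)$ over an algebraically closed field of any characteristic (Corollary \ref{closed}). For singular $S$ we do not determine the $\Q$-vector spaces in Theorem \ref{all}. Theorem \ref{main}(b) has no such ambiguity.

The group $A$ is studied further in [10], and Brauer groups of nonsplit tori in [7]. The earlier results over a general base that are closest to ours concern proper families: Gabber [11] treated Brauer--Severi schemes, and Shin [20] treated weighted projective spaces. The shape of Theorem \ref{all} is suggested by the Bass--Heller--Swan formula in $K$-theory and its refinement by Davis [6]. The differential forms in Lemma \ref{charp} are those of Danilov [5]. The reduction of subdivisions to hyperplane cuts is used by Molcho and Wise [18, Theorem 4.4.1], and passage to a formal fibre is used in [11] and [20].

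We begin by comparing sheaves on $\Delta$ with their pullbacks to $X_S$, and by computing the Zariski cohomology. We then prove Theorem \ref{all} one prime $p$ at a time, using the Cartier operator where $p=0$ and tilting on the complement. This gives a retraction of $H^2(X_S,\Gm)$ onto $H^0(S,A)$ for every $S$. Finally we show that in degrees at most two a subdivision changes the cohomology of $\Gm$ exactly as it changes that of $\cU$, and deduce Theorem \ref{main}.

\section*{The cohomology of $\Delta$ over a base}

Cohomology on $\Delta$ is computed by the \v Cech complex of the cover by maximal cones [9]. Hence a sheaf $\cG$ on $\Delta$, viewed on $\Delta_S$, has the constant complex $R\Gamma(\Delta,\cG)$ as its derived direct image on $S$. The exact sequence
\begin{equation}\label{USF}
0\to\cU\to M\to\cSF\to0
\end{equation}
gives $H^0(\Delta,\cU)=|\Delta|^\perp\cap M$, $H^1(\Delta,\cU)=\SF(\Delta)/M$, and $H^i(\Delta,\cU)=H^{i-1}(\Delta,\cSF)$ for $i\ge2$. In particular $A=H^2(\Delta,\cU)$. Monomials define a map $\pi^*\cU\to\Gm$.

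For an abelian group $E$ and a cone $\tau$, let $E_\tau$ be the constant sheaf $E$ on the closed set $\{\sigma\ge\tau\}$, extended by zero. Finite sums of such sheaves will be called \emph{elementary}. They are flasque. If $\cG$ vanishes on cones of dimension less than $d$, then the cokernel of the embedding $\cG\to\bigoplus_\tau\cG(\tau)_\tau$ vanishes on cones of dimension at most $d$. So every sheaf has a finite elementary resolution. For a nonsingular fan, $\cSF$ is the sum of the $\Z_\rho$ over the rays $\rho$, and so $H^i(\Delta,\cU)=0$ for $i\ge2$.

\begin{lemma}\label{fan}
Let $S$ be a scheme and $\cG$ a sheaf on $\Delta$.
\begin{itemize}
\item[(a)] $\cF\cong\pi_*\pi^*\cF$ for every sheaf $\cF$ on $\Delta_S$.
\item[(b)] If the stalks of $\cG$ are free of finite rank, then $R^1\pi_*\pi^*\cG=0$.
\item[(c)] If $S$ is regular and connected, then $R^q\pi_*\pi^*\cG$ is torsion for $q\ge1$, and $H^i((X_S)_{\Zar},\pi^*\cG)=H^i(\Delta,\cG)$ for all $i$.
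\item[(d)] If $n$ is invertible on $S$, cup products of Kummer classes give $R^q\pi_*\mu_n\cong\bigwedge^q\cU\otimes\Z/n(1-q)$. In particular $R\pi_*\mu_n$ commutes with base change.
\end{itemize}
\end{lemma}

\begin{proof}
For (a), (b) and (d) we may take $S$ strictly local with closed point $s$, and $X=U_\sigma$.

(a) Evaluation at a point of $\orb(\sigma)_s$ is a left inverse to the map $\cF(\sigma)_s\to H^0(X_S,\pi^*\cF)$. Suppose a section vanishes at that point. The sheaf $\pi^*\cF$ is constant on the geometric fibres of each $\orb(\tau)_S\to S$, and these are connected. So the open set on which the section vanishes is a union of fibres $\orb(\tau)_t$. It contains $\orb(\sigma)_s$, which lies in the closure of every such fibre. Hence the section is zero.

(b) By a limit argument we may assume $S$ excellent. Let $\nu:S'\to S$ be the normalization of $S_{\rm red}$, and embed $\cG$ in $\mathcal E=\bigoplus_\tau\cG(\tau)_\tau\otimes\nu_*\Z$. Then $\pi^*\mathcal E$ is a sum of finite direct images of torsion free constant sheaves on the normal schemes $V(\tau)_{S'}$. So $R^1\pi_*\pi^*\mathcal E=0$. By (a), $R^1\pi_*\pi^*\cG$ injects into this sheaf.

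(c) The pullback of $E_\tau$ is a constant sheaf on the normal irreducible scheme $V(\tau)_S$. It is Zariski flasque, and its higher \'etale direct images are torsion. Now use an elementary resolution and (a).

(d) A lattice point in the relative interior of $\sigma$ gives an $\Aff$-homotopy from the identity of $U_\sigma$ to the retraction onto $\orb(\sigma)$. By homotopy invariance we are left with the cohomology of the split torus with character group $\cU(\sigma)$.
\end{proof}

\section*{The Zariski cohomology of a toric scheme}

In this section $S$ is regular and connected. Let $j:T_S\to X_S$ be the inclusion and $\eta$ the inclusion of the generic point.

Let $B$ be the local ring of $X_S$ at a point of $\orb(\sigma)_S$, or its strict henselization. Together with the monoid $\sigma^\vee\cap M$, it is a local log regular ring. The class group of such a ring is isomorphic, by the natural map, to that of its monoid [14, Main Theorem B]. Thus $\Cl(B)$ is generated by the boundary divisors, and the only relations are the divisors of monomials. If $B_T$ denotes $B$ with the monomials inverted, then $\Pic(B_T)=0$ and $B_T^*/B^*=\cSF(\sigma)$. In both the Zariski and the \'etale topology we therefore have exact sequences
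\begin{gather}
0\to\Gm\to j_*\Gm\to\pi^*\cSF\to0,\label{log}\\
0\to j_*\Gm\to\eta_*\Gm\to\textstyle\bigoplus_x x_*\Z\to0,\label{div}
\end{gather}
where $x$ runs over the points of codimension one in $T_S$.

\begin{lemma}\label{regular}
\begin{itemize}
\item[(a)] The map $H^i(\Delta,\cU)\to H^i((X_S)_{\Zar},\cO^*)$ is bijective for $i\ge2$.
\item[(b)] $\pi_*\Gm=\Gm\oplus\cU$ and $R^1\pi_*\Gm=0$. For $q\ge2$ the sheaf $R^q\pi_*\Gm$ is torsion, and over $S[1/p]$ its $p$-primary part is $\bigwedge^q\cU\otimes\Q_p/\Z_p(1-q)$.
\end{itemize}
\end{lemma}

\begin{proof}
In the Zariski topology, \eqref{div} is a flasque resolution. So $j_*\cO^*$ has no cohomology above degree one, and its $H^1$ is $\Pic(T_S)=\Pic(S)$, onto which $\Pic(X_S)$ maps. Comparing \eqref{log} with \eqref{USF} and using Lemma \ref{fan}(c) gives (a).

For (b), take $S$ strictly local and $Y=U_{\sigma,S}$. The units of $Y$ are as stated. The map $H^0(Y,j_*\Gm)\to\cSF(\sigma)$ is onto, so $\Pic(Y)\subseteq H^1(Y,j_*\Gm)\subseteq\Pic(T_S)=0$. The last two sheaves in \eqref{div} have torsion cohomology in positive degrees, because Galois cohomology is torsion. By \eqref{log} and Lemma \ref{fan}(c), $H^q(Y,\Gm)$ is torsion for $q\ge1$. If $p$ is invertible and $q\ge2$, the Kummer sequence now identifies its $p$-primary part with $H^q(Y,\Q_p/\Z_p(1))$. Apply Lemma \ref{fan}(d).
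\end{proof}

\section*{The higher \'etale cohomology of a toric scheme}

Cones are formed functorially, and $\cF/n$ means $\cF\otimes^L\Z/n$.

We first construct $\cT_\Delta$. Over $\Spec\Z$, the unit section of $T$ gives a splitting $R\pi_*\Gm=\Gm\oplus\mathcal R$. By Lemma \ref{regular} there is a triangle $\cU\to\mathcal R\to\bigoplus_p\mathcal Q_p$, where $\mathcal Q_p$ is $p$-primary torsion and lies in degrees $\ge2$. Let $\cT_\Delta$ be the homotopy pullback of $\mathcal R$ along
\[
\textstyle\bigoplus_pu_{p!}u_p^*\mathcal Q_p\to\bigoplus_p\mathcal Q_p .
\]
It has the cohomology sheaves stated in Theorem \ref{all}. Base change gives a map $\theta:\cT_\Delta\to R\pi_*\Gm$ over every $S$. By construction and Lemma \ref{fan}(d),
\begin{equation}\label{Tmodp}
\begin{aligned}
(\Gm\oplus\cT_\Delta)/p&\cong R\pi_*\Gm/p=R\pi_*\mu_p[1]&&\text{if $p$ is invertible on $S$},\\
\cT_\Delta/p&\cong\cU/p&&\text{if $p=0$ on $S$}.
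\end{aligned}
\end{equation}

Next let $m$ be primitive. Choose once and for all $n_m\in N$ with $\langle m,n_m\rangle=1$. The monomial $\chi^m$ is a morphism $h_m:X(\Delta_m)\to\Aff$, and the choice identifies $h_m^{-1}(\Gm)$ with $X(\Delta_m^0)\times\Gm$. Together with $\sigma\mapsto\sigma\cap m^\perp$, it defines a morphism of topoi
\[
\psi:X(\Delta_m)_S\to(\Delta_m^0)_{\Aff_S}.
\]
Over the open set $j:\mathbb G_{m,S}\hookrightarrow\Aff_S$, this is the morphism $\pi$ for the fan $\Delta_m^0$ and the base $\mathbb G_{m,S}$. Let $\cK$ be the sheaf of units on $\Aff_S$ which equal $1$ along the zero section. Pullback of units, together with $\theta$, gives a map
\[
\psi^*(\cK\oplus j_!\cT_{\Delta_m^0})\to\Gm .
\]
Now $Ra_*(\cK\oplus j_!\cT_{\Delta_m^0})=\Nil\Gm\oplus\Nil\cT_{\Delta_m^0}$. By definition, $\cW_m$ is the pullback of this complex under $\sigma\mapsto\sigma\cap m^\perp$, extended by zero from the open set $\Delta_m$. Adjunction therefore gives a map $\cW_m\to R\pi_*\Gm$. These maps, $\theta$, and pullback of units from $S$ make up $\Phi$.

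Fix a cone $\sigma$ and a prime $p$. Put $Q=\sigma^\vee\cap M$, and $\sigma_w=\sigma\cap w^\perp$ for $w\in Q$. For a ring $R$, the value of $\Phi/p$ on $\sigma$ and $\Spec R$ is a sum of pullback maps
\begin{multline}\label{local}
R\Gamma\bigl(R,(\Gm\oplus\cT_\Delta(\sigma))/p\bigr)\oplus
\bigoplus_{m}R\Gamma\bigl(\Aff_R,(\cK\oplus j_!\cT_{\Delta_m^0}(\sigma_m))/p\bigr)\\
\longrightarrow R\Gamma(U_{\sigma,R},\Gm/p),
\end{multline}
where $m$ runs over the primitive elements of $Q$. Let $Z(R)$ be its cone. On each of these schemes, let $u$ be the inclusion of the locus where $p$ is invertible, and $\iota$ that of the locus $p=0$. Applying $u_!u^*$ and $\iota_*\iota^*$ to all the coefficients gives cones $Z'(R)$ and $Z''(R)$, and a triangle
\[
Z'(R)\to Z(R)\to Z''(R).
\]
All three commute with filtered colimits of rings. We show that they vanish.

\begin{lemma}\label{charp}
If $R$ is an $\Fp$-algebra, then $Z(R)=0$.
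\end{lemma}

\begin{proof}
\emph{Step 1.} By \eqref{Tmodp} we may replace each $\cT$ in \eqref{local} by the corresponding $\cU$. On $\Fp$-algebras, the functor $B\mapsto R\Gamma(B,\Gm/p)$ takes simplicial resolutions to homotopy colimits. Indeed, up to a shift it is weight one syntomic cohomology modulo $p$, which commutes with sifted colimits [1, Proposition 7.4.8, Theorem 7.5.6]. The same holds for $R\Gamma(B,\Z/p)$ by Artin--Schreier theory. A polynomial resolution of $R$ induces resolutions of $R[t]$ and $R[Q]$. So we may assume that $R$ is a polynomial ring over $\Fp$ in finitely many variables. Put $Y=U_{\sigma,R}$.

\emph{Step 2.} For a sheaf $\cG$ of $\Fp$-vector spaces on the faces of $\sigma$, form the $R[Q]$-module
\[
\cG^\sharp=\bigoplus_{w\in Q}R\chi^w\otimes\cG(\sigma_w),
\]
on which monomials act through the restriction maps of $\cG$. Put $F(f\otimes g)=f^p\otimes g$. The localization of $\cG^\sharp$ to $U_\tau$ is given by the same formula for $\tau$, and its part of weight zero contains $\cG(\tau)$. We get a complex of \'etale sheaves
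\begin{equation}\label{AS}
0\to\pi^*\cG\to\cG^\sharp\xrightarrow{F-1}\cG^\sharp\to0 .
\end{equation}
Its terms are exact in $\cG$. For $\cG=(\Fp)_\tau$ it is the Artin--Schreier sequence of $V(\tau)_R$. By elementary resolutions it is always exact.

\emph{Step 3.} Let $\Omega^{\log}=(\cO_Y\otimes_R\Omega^1_R)\oplus(M/p)^\sharp$, where $f\otimes v$ stands for the form $f\dlog\chi^v$. Define a $p$-linear map $C^{-1}:\Omega^{\log}\to\Omega^{\log}/d\cO_Y$ by the inverse Cartier operator of $R$ on the first summand and by $F$ on the second. It is compatible with the usual inverse Cartier operator on K\"ahler differentials, as one checks on the $d\chi^w$. So it fixes $\dlog b$ for each unit $b$, and it fixes each $\dlog\chi^v$. By \eqref{log} we get a complex
\begin{equation}\label{cartier}
0\to(j_*\Gm)/p\xrightarrow{\dlog}\Omega^{\log}\xrightarrow{C^{-1}-1}\Omega^{\log}/d\cO_Y\to0 .
\end{equation}

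We claim that it is exact. Locally $\Omega^{\log}$ has a basis of logarithmic derivatives, so surjectivity amounts to solving Artin--Schreier equations. Let $B$ be a strictly local ring of $Y$. The ring $B_T$ is ind-smooth over $\Fp$ and has $\Pic(B_T)=0$. By Cartier's exact sequence [17, III.4.14], $\dlog$ identifies $B_T^*/p$ with the kernel of $C^{-1}-1:\Omega^1_{B_T}\to\Omega^1_{B_T}/dB_T$. Since the stalk of $\Omega^{\log}$ injects into $\Omega^1_{B_T}$, the claim follows.

Put $\tilde\Omega=(\cO_Y\otimes_R\Omega^1_R)\oplus(\cU/p)^\sharp$. It contains $d\cO_Y$, because $w\in\cU(\sigma_w)$, and $\Omega^{\log}/\tilde\Omega=(\cSF/p)^\sharp$. Thus \eqref{cartier} maps onto the sequence \eqref{AS} for $\cSF/p$. Taking kernels and using \eqref{log}, we obtain a resolution
\[
0\to\Gm/p\to\tilde\Omega\xrightarrow{C^{-1}-1}\tilde\Omega/d\cO_Y\to0 .
\]
Its terms are quasi-coherent when $\cO_Y$ acts through Frobenius, so their global sections compute $R\Gamma(Y,\Gm/p)$.

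\emph{Step 4.} The map $d$ preserves weights, and $C^{-1}$ multiplies them by $p$. So the complex of global sections is the direct sum of its part of weight zero and, for each primitive $m\in Q$, its part of weights $m,2m,3m,\dots$. The part of weight zero is
\[
[\Omega^1_R\to\Omega^1_R/dR]\ \oplus\ \cU(\sigma)\otimes[R\xrightarrow{F-1}R].
\]
For the part belonging to $m$, put $t=\chi^m$ and write $\cU(\sigma_m)=\Z m\oplus V$ with $V\subseteq n_m^\perp$. This part is the sum of the positive weight part of the complex for $\Aff_R$, which computes $R\Gamma(\Aff_R,\cK/p)$, and of
\[
V\otimes\bigl[tR[t]\xrightarrow{F-1}tR[t]\bigr]=R\Gamma(\Aff_R,j_!V/p).
\]
These are the summands on the left of \eqref{local}. Their inclusions are also the maps in \eqref{local}. For $\Gm$ and $\cK$ this is functoriality of differential forms. For the other summands, $f\mapsto f\dlog\chi^v$ is a map of resolutions extending the map of sheaves $1\mapsto\chi^v$.
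\end{proof}

\begin{lemma}\label{special}
$Z''(R)=0$ for every ring $R$.
\end{lemma}

\begin{proof}
We may assume $R$ Noetherian. Choose $n\ge2$ such that $p^nR$ has no $p$-torsion. On each of the flat $R$-schemes in \eqref{local}, filter $\iota^*\Gm$ by the subsheaves $G_k=\iota^*(1+p^k\cO)$, $k\ge1$, and give $\iota^*\cK$ the induced filtration. The quotient by $G_1$ is the sheaf of units modulo $p$, and
\[
G_k/G_{k+1}=(p^kR/p^{k+1}R)\otimes_R\cO .
\]
We have $(1+p^nx)^p=1+p^{n+1}x(1+pg(x))$ with $g\in\Z[x]$. By Hensel's lemma and the choice of $n$, the $p$-th power maps $G_n$ isomorphically onto $G_{n+1}$. So $G_n/p=G_n/G_{n+1}$.

For any $R$-module $E$, the map $E\oplus\bigoplus_m tE[t]\to E[Q]$, which sends $t$ to $\chi^m$ in the $m$-th summand, is bijective. Hence the sheaves $G_1/p$ contribute nothing to the cone, and $Z''(R)\cong Z(R/pR)$. This vanishes by Lemma \ref{charp}.
\end{proof}

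The next proof uses two comparison theorems. Let $B$ be a ring and $B^h$ its henselization along $pB$. Gabber's theorem [12], that a torsion sheaf has the same cohomology on $B^h$ as on $B/pB$, gives a triangle
\begin{equation}\label{gabber}
R\Gamma(B,u_!\Fp)\to R\Gamma(B[1/p],\Fp)\to R\Gamma(B^h[1/p],\Fp).
\end{equation}
Suppose that $B$ has no $p$-torsion and contains compatible roots $p^{1/p^k}$, and that its $p$-adic completion is perfectoid with tilt $B^\flat$. Let $\varpi=(p,p^{1/p},\dots)\in B^\flat$. By [3, Theorem 2.2.7], the last term of \eqref{gabber} is functorially isomorphic to
\begin{equation}\label{tilt}
R\Gamma(B^\flat[1/\varpi],\Fp)=\bigl[B^\flat[1/\varpi]\xrightarrow{F-1}B^\flat[1/\varpi]\bigr].
\end{equation}

\begin{lemma}\label{generic}
$Z'(R)=0$ for every ring $R$.
\end{lemma}

\begin{proof}
Let $f:U_{\sigma,R}\to\Spec R$ be the projection. By \eqref{Tmodp}, $Z'(R)$ is a shift of the cone of
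\begin{equation}\label{open}
R\Gamma(R,u_!Rf_*\mu_p)\oplus\bigoplus_mR\Gamma(\Aff_R,u_!j_!j^*Rh_{m*}\mu_p)\to R\Gamma(U_{\sigma,R},u_!\mu_p).
\end{equation}

\emph{Step 1.} By Lemma \ref{fan}(d), all coefficients in \eqref{open} are pulled back from the case $R=\Z$. So $Z'$ satisfies descent for Zariski covers and for integral surjections [21, Exp.~VIII, \S8]. It is also uniformly bounded below. Suppose it is not zero, and let $d$ be the least degree in which it has cohomology for some $R$. Then $H^dZ'$ injects along both kinds of cover. Take $R$ of finite type over $\Z$, pass to the absolute integral closures of its reduced irreducible components, and localize. We find an absolutely integrally closed local domain $R$ with $H^dZ'(R)\ne0$.

It is therefore enough to treat such a ring. It is strictly henselian. If $p=0$ in $R$, every term of \eqref{open} vanishes. If $p$ is a unit, the first summand maps isomorphically and the others vanish by homotopy invariance. So let $p$ be a nonzero nonunit. Then the first summand vanishes, and we identify $\mu_p$ with $\Fp$ over $R[1/p]$.

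\emph{Step 2.} Filter $U_\sigma$ by the open sets $\bigcup_{\dim\tau\le k}\orb(\tau)$, and filter $u_!\Fp$ by the corresponding extensions by zero. The $m$-th map in \eqref{open} factors through the extension by zero from $h_m^{-1}(\Gm)=U_{\sigma_m}$. Filter the source by $\dim\sigma_m$ and pass to graded pieces. For each face $\tau$, we must then compare the summands having $\sigma_m=\tau$ with the cohomology of the extension by zero from $\orb(\tau)$.

Restriction from $U_\tau$ to $\orb(\tau)$ does not change $j^*Rh_{m*}\Fp$, by Lemma \ref{fan}(d). So we may replace $U_\sigma$ by $V(\tau)$ and assume $\tau=0$. Write $e$ for the inclusion of the torus over $R[1/p]$, both into $U_{\sigma,R}$ and into $\Aff_R$. It remains to prove that
\begin{equation}\label{interior}
\bigoplus_{\sigma_m=0}R\Gamma(\Aff_R,e_!Rh_{m*}\mathcal L)\to R\Gamma(U_{\sigma,R},e_!\mathcal L)
\end{equation}
is an isomorphism for the sheaf $\mathcal L=\Fp$ on $T_{R[1/p]}$.

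\emph{Step 3.} Let $T_\infty$, $U_\infty$ and $\Aff_\infty$ be obtained by adjoining all $p$-power roots of the monomials. Thus $U_\infty=\Spec B$, where $B=R[Q_\infty]$ and $Q_\infty=\sigma^\vee\cap M[1/p]$. Over $R[1/p]$, the cover $T_\infty\to T$ is Galois with group $\Z_p^r$. Let $\mathcal L_\infty$ be the direct image of $\Fp$ under this cover. The Koszul complex of the group resolves $\Fp$ by finite sums of copies of $\mathcal L_\infty$, so it suffices to treat $\mathcal L=\mathcal L_\infty$.

The $p$-th power map of a torus kills its cohomology modulo $p$ in positive degrees. Hence $Rh_{m*}\mathcal L_\infty$ is the direct image of $\Fp$ from the corresponding cover of $\Gm$. So \eqref{interior} becomes the pullback map
\begin{equation}\label{infinite}
\bigoplus_{\sigma_m=0}R\Gamma(\Aff_\infty,e_!\Fp)\to R\Gamma(U_\infty,e_!\Fp).
\end{equation}

\emph{Step 4.} The ideal $I\subseteq B$ of the toric boundary is spanned by the $\chi^w$ with $w$ in $Q^\circ=\{w\in Q_\infty:\sigma_w=0\}$. Frobenius maps $R/p^{1/p}$ bijectively onto $R/p$, and the same follows for $B$ and $B/I$. So these rings have perfectoid completions. The tilts are the $\varpi$-adic completions of the corresponding monomial rings over $R^\flat$. Let $I^\flat$ be the completion of $\bigoplus_{w\in Q^\circ}R^\flat\chi^w$. Applying \eqref{gabber} and \eqref{tilt} to $B$ and $B/I$ gives a triangle
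\[
R\Gamma(U_\infty,e_!\Fp)\to R\Gamma(U_\infty[1/p],e_!\Fp)\to\bigl[I^\flat[1/\varpi]\xrightarrow{F-1}I^\flat[1/\varpi]\bigr].
\]
By completeness, $F-1$ is bijective on $\varpi I^\flat$. So in the last term we may replace $I^\flat[1/\varpi]$ by the direct sum $\bigoplus_{w\in Q^\circ}J\chi^w$, where $J=R^\flat[1/\varpi]/\varpi R^\flat$.

If $\sigma\ne0$, the middle term vanishes, because at each finite level both $U_\sigma$ and its boundary contract onto $\orb(\sigma)$. If $\sigma=0$, the middle term is $R\Gamma(R[1/p],\Fp)$. It then maps isomorphically onto the summand $w=0$, by \eqref{tilt} for $R=R^h$. In both cases $R\Gamma(U_\infty,e_!\Fp)[1]$ is the two-term complex given by $F-1$ on
\[
\bigoplus_{0\ne w\in Q^\circ}J\chi^w=\bigoplus_{\sigma_m=0}\ \bigoplus_{c\in\Z[1/p],\,c>0}J\chi^{cm}.
\]
By the same calculation for $\Aff$ and functoriality, the $m$-th inner sum is the isomorphic image of the $m$-th summand of \eqref{infinite}. So \eqref{infinite} is an isomorphism.
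\end{proof}

\begin{proof}[Proof of Theorem \ref{all}]
By Lemmas \ref{special} and \ref{generic}, $\Phi/p$ is an isomorphism for every prime $p$. So the cone of $\Phi$ has uniquely divisible cohomology. If $S$ is regular, then $\Nil\Gm$ is torsion by Lemma \ref{regular}(b), and $\Nil\Z$ is torsion by Lemma \ref{fan}. Hence every $\cW_m$ is torsion. By Lemma \ref{regular}(b), $\Phi\otimes\Q$ is then the identity of $(\Gm\oplus\cU)\otimes\Q$, and the cone is zero.
\end{proof}

\section*{The second \'etale cohomology group of a toric scheme}

Let $\Pi$ be the quotient of $N$ by the subgroup generated by $|\Delta|\cap N$. If $m$ is primitive and $m\ge0$ on $|\Delta|$, let $\Pi_m$ be the quotient of $N\cap m^\perp$ by the subgroup generated by $|\Delta|\cap N\cap m^\perp$. For regular connected $S$, put
\begin{align*}
\NBr(S)&=H^2(\Aff_S,\Gm)/H^2(S,\Gm),\\
\NH^1(S)&=H^1(\Aff_S,\Q/\Z)/H^1(S,\Q/\Z).
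\end{align*}
These groups inject into their values at the generic point of $S$, so they vanish if that point has characteristic zero. Let $\mathcal V_m$ be the sheaf on $\Delta$ with stalks $\cU(\sigma\cap m^\perp)/\Z m$ on $\Delta_m$ and zero elsewhere.

\begin{corollary}\label{formula}
If $S$ is regular and connected, then
\begin{align*}
H^2(X_S,\Gm)\cong{}& A\oplus H^2(S,\Gm)\oplus\Hom\bigl(\Pi,H^1(S,\Q/\Z)\bigr)\\
&\oplus\Hom\bigl({\textstyle\bigwedge^2}\Pi,H^0(S,(\Q/\Z)'(-1))\bigr)\\
&\oplus\bigoplus_m\Bigl(\NBr(S)\oplus\Hom\bigl(\Pi_m,\NH^1(S)\bigr)\Bigr),
\end{align*}
where $m$ runs over the primitive elements of $M$ that are nonnegative on $|\Delta|$. The natural map $A\to H^2(X_S,\Gm)$ has a retraction which is functorial in $S$, and $H^3(\Delta,\cU)\to H^3(X_S,\Gm)$ is injective.
\end{corollary}

For example, $H^2(X,\Gm)=A$ over $\Z$ for every fan.

\begin{proof}
We take $H^2$ of the summands in Theorem \ref{all}. The restriction maps of $\bigwedge^q\cU$ are split injective, so for every abelian group $E$,
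\begin{equation}\label{sections}
H^0(\Delta,{\textstyle\bigwedge^q}\cU\otimes E)=\Hom({\textstyle\bigwedge^q}\Pi,E).
\end{equation}

The complexes $\Nil\Gm$ and $\Nil\Z$ lie in degrees $\ge2$, and $\Nil\cF$ lies in degrees $\ge1$ for every sheaf $\cF$. So $H^2(\Delta_S,\cW_m)$ is the group of global sections of the sheaf on $\Delta$ with stalks $\NBr(S)\oplus(\mathcal V_m(\sigma)\otimes\NH^1(S))$ on $\Delta_m$ and zero elsewhere. A section is determined by its value at the zero cone. Hence there are no nonzero sections unless $\Delta_m=\Delta$. In that case \eqref{sections} for $\Delta_m^0$ gives the stated summand.

Put $\bU=R\Gamma(\Delta,\cU)$ and $E=H^0(S,(\Q/\Z)'(-1))$. There is an exact sequence
\begin{multline*}
0\to H^2(S,\bU)\to H^2(\Delta_S,\cT_\Delta)\xrightarrow{\ \epsilon\ }\Hom({\textstyle\bigwedge^2}\Pi,E)\\
\to H^3(S,\bU)\to H^3(\Delta_S,\cT_\Delta).
\end{multline*}
We split $\epsilon$ by symbols, as in [8] and [9]. Fix a decomposition $\Pi=\bigoplus_i\Z/n_i$ with $n_i\ge0$. Then $\Hom(\bigwedge^2\Pi,E)$ is the sum over $i<k$ of the subgroups of $E$ killed by $\gcd(n_i,n_k)$. Let $c$ lie in one of these. Since $S$ is irreducible, $c$ is killed by an integer $n$ which is invertible on $S$ and divides $n_i$ and $n_k$.

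The $i$-th and $k$-th coordinates lie in $\Hom(\Pi,\Z/n)=H^0(\Delta,\cU/n)$, so they define classes $x_i,x_k\in H^1(X_S,\mu_n)$. The image of $c\cup x_i\cup x_k\in H^2(X_S,\mu_n)$ in $H^2(X_S,\Gm)$ is independent of $n$ and additive in $c$. By Lemma \ref{fan}(d), its component in $H^2(\Delta_S,\cT_\Delta)$ maps to $c$ under $\epsilon$. This gives a section of $\epsilon$ which is functorial in $S$.

We obtain a functorial retraction $H^2(X_S,\Gm)\to H^2(S,\bU)\to A$, and we see that $H^3(S,\bU)$ injects into $H^3(X_S,\Gm)$. Finally, $\bU$ is isomorphic to the sum of its shifted cohomology groups. So $H^3(\Delta,\cU)$ is a summand of $H^3(S,\bU)$, and
\[
H^2(S,\bU)\cong H^2(S,H^0\bU)\oplus H^1(S,H^1\bU)\oplus A .
\]
By \eqref{sections}, $H^0\bU=\Hom(\Pi,\Z)$ and the torsion subgroup of $H^1\bU$ is $\operatorname{Ext}(\Pi,\Z)$. Since $H^1(S,\Z)=0$ and $H^2(S,\Z)=H^1(S,\Q/\Z)$, the first two terms add up to $\Hom(\Pi,H^1(S,\Q/\Z))$.
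\end{proof}

\begin{lemma}\label{retract}
Let $S$ be any scheme and $\varphi:X_S\to S$ the projection. The map of sheaves $A\to R^2\varphi_*\Gm$ has a retraction, and $H^3(\Delta,\cU)\to R^3\varphi_*\Gm$ is injective.
\end{lemma}

\begin{proof}
The second assertion follows by restricting to geometric fibres and applying Corollary \ref{formula}.

For the first, let $\alpha\in H^2(X_S,\Gm)$. Applying the retraction of Corollary \ref{formula} over each residue field gives a function $\lambda(\alpha):S\to A$, compatible with any base change. We claim that it is locally constant. Locally $\alpha$ is defined over a ring of finite type over $\Z$, so we may assume $S$ Noetherian. Every specialization in $S$ is then realized by a map from the spectrum of a discrete valuation ring. That scheme is regular and connected, so by functoriality $\lambda(\alpha)$ has the same value at its two points. Hence $\lambda(\alpha)$ is constant on each irreducible component of $S$, which proves the claim. Sheafifying $\lambda$ gives the retraction.
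\end{proof}

\section*{Comparison of cohomology groups}

Again let $S$ be arbitrary. Write $\bU_\Delta$ for the constant complex $R\Gamma(\Delta,\cU)$ on $S$, and $\bG_\Delta$ for $R\varphi_*\Gm$. Monomials give a map $\bU_\Delta\to\bG_\Delta$, compatible with subdivision.

We need the following fact. Let $Y$ be proper over an excellent henselian local ring, and let $Y_n$ be the thickenings of the closed fibre. If the maps $\Pic(Y_{n+1})\to\Pic(Y_n)$ are onto, then $H^2(Y,\Gm)$ injects into $\varprojlim H^2(Y_n,\Gm)$. See [2], or [15, Proposition 3.2, Remark 3.4 and (2.1)].

\begin{lemma}\label{subdivide}
For every subdivision $\Delta'$ of $\Delta$, the map
\[
\operatorname{cone}(\bU_\Delta\to\bU_{\Delta'})\to\operatorname{cone}(\bG_\Delta\to\bG_{\Delta'})
\]
has a cone $\mathbf E(\Delta,\Delta')$ with no cohomology sheaves in degrees $\le2$.
\end{lemma}

\begin{proof}
\emph{Step 1.} Suppose that $\Delta'$ is obtained by cutting $\Delta$ with one hyperplane $m^\perp$. Its cones are the parts $\sigma_+$, $\sigma_-$, $\sigma_0$ of the cones $\sigma\in\Delta$ on which $m\ge0$, $m\le0$, $m=0$. Let $\gamma:\Delta'\to\Delta$ and $g:X(\Delta')_S\to X_S$ be the induced maps. Both are isomorphisms over a cone on which $m$ does not change sign.

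Suppose $m$ changes sign on $\sigma$, and use the cover by $\sigma_+$ and $\sigma_-$. We find that $\gamma_*\cU=\cU$, that $\mathcal P=R^1\gamma_*\cU$ has stalk $\cU(\sigma_0)/\cU(\sigma)\cong\Z$, and that the higher direct images vanish. Since $\sigma_+^\vee\cap\sigma_-^\vee=\sigma^\vee$ and $\sigma_+^\vee\cup\sigma_-^\vee=\sigma_0^\vee$, the same cover gives $Rg_*\cO=\cO$. The reduced fibres of $g$ over $\orb(\sigma)_S$ are projective lines, with coordinate $\chi^w$ for $w$ representing a generator of $\mathcal P(\sigma)$. We claim that
\begin{equation}\label{claim}
g_*\Gm=\Gm,\qquad\pi^*\mathcal P\cong R^1g_*\Gm,\qquad R^2g_*\Gm=0 .
\end{equation}

The first equality follows from $g_*\cO=\cO$. For the others, a limit argument lets us take $S$ of finite type over $\Z$. Let $Y$ be the base change of $g$ to the strict henselization at a point of $\orb(\sigma)_S$, and let $k$ be the residue field. The fibres have dimension at most one and $H^1(Y,\cO)=0$. Under these conditions a line bundle of degree zero on each curve in the closed fibre is trivial [16, Theorem 12.1]. So the degree on $\mathbb P^1_k$ embeds $\Pic(Y)$ in $\Z$. The generator of $\mathcal P(\sigma)$ maps to the bundle with transition function $\chi^w$, of degree $\pm1$. This proves the second assertion.

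Coherent sheaves on the curves $Y_n$ have no cohomology above degree one. So $\Pic(Y_{n+1})\to\Pic(Y_n)$ is onto, and $H^2(Y_n,\Gm)=H^2(\mathbb P^1_k,\Gm)$. This group vanishes because $k$ is separably closed [13, III, Corollaire 5.8]. By the fact recalled above, $H^2(Y,\Gm)=0$. This proves \eqref{claim}.

Now $\mathbf E(\Delta,\Delta')$ is the derived direct image on $S$ of the cone of
\[
\mathcal P[-1]\to R\pi_*\tau_{\ge1}Rg_*\Gm .
\]
By \eqref{claim} and Lemma \ref{fan}(a),(b), the target has $\cH^1=\mathcal P$ and $\cH^2=0$. So the cone lies in degrees $\ge3$, and so does its direct image.

\emph{Step 2.} For successive subdivisions there is a triangle
\[
\mathbf E(\Delta,\Delta')\to\mathbf E(\Delta,\Delta'')\to\mathbf E(\Delta',\Delta'').
\]
Hence the lemma holds for any finite sequence of cuts. In general, choose finitely many rational hyperplanes such that every cone of $\Delta$ or $\Delta'$ is an intersection of half-spaces bounded by them. Cutting either fan by all of them gives the same fan $\Delta''$. The last two terms of the triangle then lie in degrees $\ge3$, and therefore so does the first.
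\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Write $\bU,\bG$ and $\tilde\bU,\tilde\bG$ for the complexes of $\Delta$ and $\tilde\Delta$. If a nonzero multiple of a function in $\SF(\tilde\Delta)$ is linear on the cones of $\Delta$, then so is the function. Hence $P$ is free.

Let $\mathbf D$ be the cone of $\bU\to\tilde\bU$. This map is bijective on $H^0$, and on $H^1$ it is injective with cokernel $P$. Also $H^i\tilde\bU=0$ for $i\ge2$. So $H^i\mathbf D=0$ for $i\le0$, $H^2\mathbf D=H^3(\Delta,\cU)$, and there is an exact sequence $0\to P\to H^1\mathbf D\to A\to0$. Lemma \ref{subdivide} gives $\cH^0\bG=\cH^0\tilde\bG$ and an exact sequence of sheaves
\begin{multline*}
0\to\cH^1\bG\to\cH^1\tilde\bG\to H^1\mathbf D\to\cH^2\bG\to\cH^2\tilde\bG\\
\to H^3(\Delta,\cU)\to\cH^3\bG .
\end{multline*}
The map out of $H^1\mathbf D$ factors through $A$. By Lemma \ref{retract}, the sequence breaks into
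\[
0\to\cH^1\bG\to\cH^1\tilde\bG\to P\to0,\qquad 0\to A\to\cH^2\bG\to\cH^2\tilde\bG\to0,
\]
and the second of these is split by a retraction $\lambda$.

Let $\mathbf H$ be the homotopy fibre of the map $\tau_{\le2}\bG\to A[-2]$ defined by $\lambda$. In the derived category of abelian groups, choose $A[-2]\to\bU$ inducing the identity on $H^2$, and $P[-1]\to\tilde\bU$ inducing a section of $H^1\tilde\bU\to P$. By the two exact sequences, the resulting maps
\[
\mathbf H\oplus A[-2]\to\tau_{\le2}\bG,\qquad\mathbf H\oplus P[-1]\to\tau_{\le2}\tilde\bG
\]
are isomorphisms on cohomology sheaves. Therefore
\begin{align*}
H^2(X_S,\Gm)&=H^2(S,\mathbf H)\oplus H^0(S,A),\\
H^2(\tilde X_S,\Gm)&=H^2(S,\mathbf H)\oplus H^1(S,P),
\end{align*}
and pullback is the identity on $H^2(S,\mathbf H)$. A section of $A$ partitions $S$ into open sets on which it is constant. Over each of them its class comes from $H^2(\Delta,\cU)$, so its pullback comes from $H^2(\tilde\Delta,\cU)=0$. Thus pullback kills $H^0(S,A)$, which proves (b).

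If $S$ is regular and connected, so is $\tilde X_S$, and $H^2(\tilde X_S,\Gm)$ injects into $\Br(K)$ [13, II]. So (b) identifies $A$ with $H^2(K/X_S,\Gm)$. Together with Lemma \ref{regular}(a), this proves (a).
\end{proof}

We now return to an algebraically closed field, where [9] computes the higher groups of affine toric varieties in characteristic zero. Let $h_i$ be the rank of $H^i(\Delta,\cU)$, and $b_i$ the $i$-th Betti number of $X(\mathbb C)$. We write $E\{\ell\}$ for the $\ell$-primary torsion of a group $E$.

\begin{corollary}\label{closed}
Let $k$ be algebraically closed of characteristic $p\ge0$. For all $i\ge1$,
\begin{align*}
H^i(X_k,\Gm)\cong{}&\Z^{h_i}\oplus\bigoplus_{\ell\ne p}\Bigl((\Q_\ell/\Z_\ell)^{b_i-h_{i-1}}\oplus H^{i+1}(X(\mathbb C),\Z)\{\ell\}\Bigr)\\
&\oplus H^i(\Delta,\cU)\{p\}\oplus\bigoplus_{m\ \mathrm{primitive}}H^{i-2}\bigl(\Delta,\mathcal V_m\otimes\NH^1(k)\bigr),
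\end{align*}
where the second line is omitted if $p=0$.
\end{corollary}

\begin{proof}
Over $k$ we have $\Nil\Gm=0$ and $\Nil\Z=\NH^1(k)[-2]$, and $\Nil$ kills torsion prime to $p$. So the $\cW_m$ contribute the last sum, which is $p$-primary. The cone of $\cU\to\cT_\Delta$ is torsion prime to $p$, so $H^i(\Delta,\cT_\Delta)$ has rank $h_i$ and $p$-primary torsion $H^i(\Delta,\cU)\{p\}$.

As in [22], we use the endomorphism $\delta$ of $X$ given by multiplication by $2$ on $N$. It acts on $\cT_\Delta$, by $2$ on $\cH^0$ and by $2^q$ on $\cH^q$ for $q\ge2$. The operator $\prod_{q=2}^r(\delta^*-2^q)$ maps $H^i(\Delta,\cT_\Delta)$ into the image of the finitely generated group $H^i(\Delta,\cU)$, and it is a nonzero scalar modulo torsion. So $H^i(\Delta,\cT_\Delta)$ is the sum of $\Z^{h_i}$ and its torsion subgroup.

For $\ell\ne p$, the Kummer sequence now reads
\[
0\to(\Q_\ell/\Z_\ell)^{h_{i-1}}\to H^i(X_k,\Q_\ell/\Z_\ell(1))\to H^i(X_k,\Gm)\{\ell\}\to0 .
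\]
By Lemma \ref{fan}(d), the sheaves $R^i\varphi_*\mu_{\ell^n}$ on $\Spec\Z[1/\ell]$ are locally constant and commute with base change. So the middle group may be computed over $\mathbb C$, where it is $(\Q_\ell/\Z_\ell)^{b_i}\oplus H^{i+1}(X(\mathbb C),\Z)\{\ell\}$. The formula follows.
\end{proof}

The last example shows that the fourth term in Theorem \ref{main}(b) is needed, and that the theorem does not extend to nonsplit tori.

\begin{example}
Let $\tilde X\to X$ be the blow-up of the origin in the plane, so that $A=0$ and $P=\Z$. Then $H^2(X_S,\Gm)\to H^2(\tilde X_S,\Gm)$ has cokernel $H^1(S,\Z)$. This is $\Z$ when $S$ is a complex nodal cubic.

Next let $Y$ be a smooth projective equivariant compactification of the norm one torus of a biquadratic extension of $\Q$. Then $\Br(Y)/\Br(\Q)\cong\Z/2$; see [4]. Let $X$ be the affine cone over $Y$ for an ample linearized line bundle. It is a toric variety for a nonsplit torus, and the total space $\tilde X$ of the dual bundle is an equivariant resolution. The zero section $Y$ is contracted to a rational point, so every class coming from $X$ is constant on $Y$. Hence the pullback to $\tilde X$ of a nonconstant class on $Y$ does not come from $X$, although $H^1(\Spec\Q,\Z)=0$.
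\end{example}

\end{document}
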